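\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[$\Lambda_L$ for arbitrary conductor]{The de Bruijn--Newman constant for Dirichlet $L$-functions of arbitrary conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a primitive Dirichlet character of conductor $m\ge3$, real or complex, and let $\Lambda_L$ be the de Bruijn--Newman constant of $L(s,\chi)$. Freire, Gonz\'alez-Riquelme, Mu\~noz, Poblete and Salinas showed that $\Lambda_L\le0.2978125$ when $\chi$ is real and $m\le400$.

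We prove unconditionally that $\Lambda_L<1/4$ for $m\le4\cdot10^5$ and that $\Lambda_L<0.323$ for every $m$. With the recently announced zero-free half-plane $\re s>7/8$, the two bounds become $0.178$ and $0.214$. Apart from Platt's verification of GRH, the proof needs no machine computation.

We also determine $\Lambda_L$, up to $o(1/\log m)$, from the zeros and the size of $L$. This gives $\limsup\Lambda_L\log m\le3$, or $27/10$ with the half-plane $\re s>7/8$. Any constant below $8/3$ would improve the Weyl bound for all characters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
De Bruijn \cite{DBru} deformed the Riemann $\xi$ function by the backward heat flow, and Newman \cite{New} showed that the zeros of the deformation are all real exactly from some finite time $\Lambda^\zeta$ onwards. Rodgers and Tao \cite{RT} proved $\Lambda^\zeta\ge0$, so the Riemann Hypothesis says that $\Lambda^\zeta=0$.

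De Bruijn's upper bound $1/2$ was lowered to $0.22$ by Polymath \cite{Poly} and to $0.2$ by Platt and Trudgian \cite{PT}. Recent computer-assisted preprints go further. Planat and Raymond \cite{PR} give $0.156821$. See \cite{HB,Pl2} for smaller values under additional premises, down to Raymond's $0.116398$ with the half-plane $\re s>7/8$. We make no claim about $\zeta$ here.

\subsection{Dirichlet \texorpdfstring{$L$}{L}-functions}
Let $\chi$ be primitive of conductor $m\ge3$, with $\chi(-1)=(-1)^a$ and $a\in\{0,1\}$. Write $L(s)=L(s,\chi)$ and
\[
\Gamma_L(s)=\Bigl(\frac m\pi\Bigr)^{(s+a)/2}\Gamma\Bigl(\frac{s+a}2\Bigr),
\qquad H_0(z)=\omega\,\Gamma_L(s)L(s),\quad s=\frac{1-iz}2 .
\]
By the functional equation we can choose $|\omega|=1$ so that $H_0$ is real on $\R$. It is the Fourier transform of a function $\Phi_L$ of doubly exponential decay, and we put
\[
H_t(z)=\int_\R e^{tu^2}\Phi_L(u)e^{izu}\,du .
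\]
There is a constant $\Lambda_L$ such that $H_t$ has only real zeros if and only if $t\ge\Lambda_L$. Dobner \cite{Dob} proved $\Lambda_L\ge0$, so GRH for $L$ says that $\Lambda_L=0$. For real $\chi$ our normalization is that of \cite{FGMPS}.

Suppose that the zeros of $H_0$ lie in the strip $|\ima z|\le D$. The critical strip gives $D=1$. The preprint \cite{OAI} asserts that no Dirichlet $L$-function vanishes in $\re s>7/8$, which gives $D=3/4$. We keep this input visible through the parameter $D$. De Bruijn's theorem yields $\Lambda_L\le D^2/2$, that is, $1/2$ and $9/32=0.28125$ respectively.

Freire, Gonz\'alez-Riquelme, Mu\~noz, Poblete and Salinas \cite{FGMPS} treated the $242$ real characters with $m\le400$ one at a time, using an effective Riemann--Siegel formula and interval arithmetic. They obtained individual bounds between $0.2278$ and $0.2978125$. Like them, we use Platt's theorem \cite{Platt}:
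\begin{equation}\label{eq:platt}
\parbox{0.8\textwidth}{if $m\le4\cdot10^5$, then every nontrivial zero of $L$ with $|\ima s|\le10^8/m$ lies on the critical line.}
\end{equation}

\subsection{Main results}

\begin{theorem}[Upper bounds]\label{MT}
Let $\chi$ be any primitive Dirichlet character of conductor $m\ge3$. Let $D\in\{1,3/4\}$, and assume that the zeros of $H_0$ satisfy $|\ima z|\le D$; for $D=1$ this always holds. Then $\Lambda_L$ is smaller than the corresponding entry of the following table.
\[
\begin{array}{lcc}
\toprule
 & D=1 & D=3/4\\
\midrule
m\le4\cdot10^5 & 1/4 & 0.178\\
\text{every } m & 0.323 & 0.214\\
\bottomrule
\end{array}
\]
\end{theorem}

The first column lowers the uniform bound of \cite{FGMPS}, multiplies its range by a thousand and includes complex characters. Some of the individual bounds of \cite{FGMPS} remain below $1/4$. For $D=3/4$, our bound for all conductors is smaller than every one of them.

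For large $m$, the results of \cite[Theorem~1.5 and \S10]{Poly} suggest that $1/\log m$ is the natural scale for $\Lambda_L$. Our second theorem identifies the exact constant on this scale. We write $u_+=\max\{u,0\}$.

\begin{theorem}[Asymptotic size]\label{AT}
Let $\tau>0$, and let $\chi$ run through a sequence of primitive characters with $m\to\infty$. For $\gamma\in\R$ put
\[
\ell=\log\bigl(m(|\gamma|+2)\bigr),\qquad
\lambda_\tau=\frac{\tau\ell}{\log m},\qquad
\sigma_\tau=\frac12+\frac{\lambda_\tau}4 .
\]
Then $\limsup\Lambda_L\log m\le\tau$ if and only if, for every $\eps>0$, all but finitely many of the characters satisfy the following for all $\gamma\in\R$:
\begin{enumerate}
\item[(a)] $L(\sigma+i\gamma)\ne0$ for $\sigma\ge\sigma_\tau+\eps$;
\item[(b)] $\log|L(\sigma+i\gamma)|\le\bigl((\sigma_\tau-\sigma)_+^2/\lambda_\tau+\eps\bigr)\ell$ for $\sigma\ge\frac12$.
\end{enumerate}
\end{theorem}

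Applied to subsequences, this determines every limit point of $\Lambda_L\log m$.

\begin{cor}\label{cor:weyl}
Let $2/3\le D\le1$. Along any sequence of primitive characters with $m\to\infty$ for which the zeros of $H_0$ satisfy $|\ima z|\le D$,
\[
\limsup\Lambda_L\log m\le\frac{6D^2}{3D-1}.
\]
The right side is $3$ for $D=1$ and $27/10$ for $D=3/4$. Conversely, if $\limsup\Lambda_L\log m\le\tau$ along a sequence, then $|L(\frac12,\chi)|\le m^{\tau/16+o(1)}$ along that sequence.
\end{cor}

We do not reach the conjectured value $\Lambda_L=0$, and we do not claim that the entries in Theorem~\ref{MT} are optimal. The asymptotic constant $27/10$, however, is within $1/30$ of a well-known obstacle. A constant below $8/3$ for all characters would improve the Weyl exponent $1/6$ for every conductor, which to our knowledge is open for prime conductors.

\subsection{Strategy of the proof and novelties}
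As in \cite{Poly,FGMPS}, we rule out a first contact between the zeros and a shrinking strip. We do not approximate $H_t$ by finite sums. Theorem~\ref{MT} rests instead on three inequalities for $W=H_t'/H_t$.

\begin{itemize}
\item[(i)] A highest zero descends at a rate controlled by $-\ima W$ above it (Lemma~\ref{lem:speed}). For $\zeta$, this idea is due to Gordon and to Planat \cite{Pl1}; see also \cite{HB}. Raymond averaged over two horizontal translates, with kernels certified by computer; see the account in \cite{Pl2}. We average against a hyperbolic secant, which reduces the kernel inequality to the minimum principle.

\item[(ii)] The function $W$ changes little along the characteristics of the Burgers equation that it satisfies (Lemma~\ref{lem:char}). This carries the information given by the Euler product at $t=0$ to positive times. Such characteristics are a familiar tool for Dyson Brownian motion \cite{HL} and for the heat flow of polynomials \cite{HH}.

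\item[(iii)] A nonnegative quantity which measures the nonreal zeros near a point obeys a Gronwall inequality along the same curves (Lemma~\ref{lem:barrier}). This replaces the computed barrier of \cite{Poly,FGMPS}.
\end{itemize}

Theorem~\ref{AT} comes from the saddle-point method, applied to the heat flow in both directions of time. For a fixed function at large height, saddle-point analysis of the flow goes back to Ki, Kim and Lee \cite{KKL} for positive times and to Dobner \cite{Dob} for negative times.

\subsection*{Organization of this work}
Section~\ref{sec:2} collects basic facts and the estimates at time zero. Section~\ref{sec:3} proves the three inequalities. Sections~\ref{sec:4} and~\ref{sec:5} deduce Theorem~\ref{MT}. Section~\ref{sec:6}, which does not use Sections~\ref{sec:3}--\ref{sec:5}, proves Theorem~\ref{AT} and Corollary~\ref{cor:weyl}.

\section{Preliminaries}\label{sec:2}

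\subsection{The heat flow}
We write $z=x+iy$. The function $H_t$ is real entire of order at most one, and $\partial_tH_t=-H_t''$. For $t>0$,
\begin{equation}\label{eq:gauss}
H_t(z)=\int_\R H_0(z+iu)\frac{e^{-u^2/4t}}{\sqrt{4\pi t}}\,du,\qquad
H_0(z)=\int_\R H_t(z+u)\frac{e^{-u^2/4t}}{\sqrt{4\pi t}}\,du .
\end{equation}
Let $z_j=x_j+iy_j$ be the zeros of $H_t$, listed with multiplicity, and put $Y(t)=\sup_j|y_j|$. De Bruijn's theorem \cite[Theorem~13]{DBru} states that
\begin{equation}\label{eq:dB}
Y(t')^2\le\bigl(Y(t)^2-2(t'-t)\bigr)_+\quad(t'\ge t),
\qquad\text{so}\qquad\Lambda_L\le t+\tfrac12Y(t)^2 .
\end{equation}
The first inequality also holds for the flow of a real polynomial. In particular, $Y(t)\le1$ for $t\ge0$.

Put $W=H_t'/H_t$ and $S=-\ima W$. The Hadamard product and the symmetry of the zeros under conjugation give
\begin{equation}\label{eq:S}
S(z,t)=\sum_j\frac{y-y_j}{|z-z_j|^2},\qquad W''(z,t)=\sum_j\frac2{(z-z_j)^3}.
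\end{equation}
Thus $S=\partial_y\log|H_t|\ge0$ for $y>Y(t)$. The next lemma is proved in Section~\ref{sec:real}.

\begin{lemma}\label{lem:compact}
Fix $\chi$ and $0<t_1<1$. The nonreal zeros of the functions $H_t$ with $t_1\le t\le1$ lie in a bounded set.
\end{lemma}

\subsection{The logarithmic derivative at time zero}
For $y>1$ put $\delta(y)=-\frac12\frac{\zeta'}\zeta\bigl(\frac{1+y}2\bigr)$. This function is positive and decreasing.

\begin{lemma}\label{lem:zero}
Let $t=0$ and $y>1$.
\begin{enumerate}
\item[(i)] If $y\le3.6$, then $\delta(y)\le\frac1{y-1}-0.1987$.
\item[(ii)] We have $|\re W|\le\frac\pi8+\delta(y)$ and
\[
\frac14\log\frac{m|x|}{4\pi}-\frac3{2x^2}-\delta(y)\le S\le\frac14\log\frac{m(|x|+y+3)}{4\pi}+\delta(y).
\]
\item[(iii)] We have $S\ge\frac14\log m-\frac1{y-1}-\frac1{y+1}$. If $y\ge3$, one may add $0.0345$ to the right side.
\end{enumerate}
\end{lemma}

\begin{proof}
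Let $\sigma=(1+y)/2$ and $\psi=\Gamma'/\Gamma$. For the Riemann $\xi$ function,
\begin{equation}\label{eq:xi}
\frac1{\sigma-1}+\frac{\zeta'}\zeta(\sigma)=\frac{\xi'}\xi(\sigma)+\frac12\log\pi-\frac12\psi\Bigl(1+\frac\sigma2\Bigr).
\end{equation}
We have $|(\xi'/\xi)'(\sigma)|\le\sum_\rho(\ima\rho)^{-2}<0.05$, while $\frac14\psi'(1+\frac\sigma2)>0.11$ for $\sigma\le2.3$. So \eqref{eq:xi} decreases on $(1,2.3]$, and (i) follows from $-\frac{\zeta'}\zeta(2.3)=0.3717\ldots$.

Next, with $w=(s+a)/2$,
\[
iW=\frac14\log\frac m\pi+\frac14\psi(w)+\frac12\frac{L'}L(s),\qquad
\Bigl|\frac12\frac{L'}L(s)\Bigr|\le\delta(y),
\]
and $S=\re(iW)$. Here $\re w>\frac12$ and $|\ima w|=|x|/4$. The partial fraction expansion of $\psi$ gives $|\ima\psi(w)|\le\pi/2$ and $\re\psi(w)\ge\psi(\sigma/2)$. Stirling's estimate $|\psi(w)-\log w+\frac1{2w}|\le\frac1{4|w|^2}$, together with $\log|w|\ge\log|\ima w|+\frac{(\re w)^2}{2|w|^2}$, gives
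\[
\log|\ima w|-\frac3{8(\ima w)^2}\le\re\psi(w)\le\log|w| .
\]
This proves (ii).

Finally, $\re\psi(w)\ge\psi(\sigma/2)$ and \eqref{eq:xi} show that
\[
S\ge\frac14\log m-\frac1{y-1}-\frac1{y+1}+\frac12\frac{\xi'}\xi(\sigma).
\]
The function $\xi$ is the Laplace transform of a positive density, so $\xi'/\xi$ increases on $\R$. It vanishes at $\frac12$ and equals $0.0690\ldots$ at $2$. This proves (iii).
\end{proof}

\section{Dynamics of zeros}\label{sec:3}

\subsection{Motion of a highest zero}
For $Y>0$ let $\mu_Y(u)=\bigl(2Y\cosh\frac{\pi u}{2Y}\bigr)^{-1}$. This is a probability density on $\R$, with Fourier transform $1/\cosh(Y\nu)$.

\begin{lemma}\label{lem:speed}
Let $z_*=x_*+iy_*$ be a simple zero of $H_t$ with $y_*=Y=Y(t)>0$. Let $p\ge2Y$ and $\overline S=\int_\R S(x_*+u+ip,t)\mu_Y(u)\,du$. Then the branch of zeros through $z_*$ satisfies
\[
\frac d{dt}\,y_*^2\le-2-4Y^2\Bigl(\frac{\overline S}p-\frac2{p^2}\Bigr).
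\]
\end{lemma}

\begin{proof}
For $w=d+i\beta$ with $|\beta|\le Y$, and for $y\ge Y$, put
\[
k_y(w)=\frac{y-\beta}{d^2+(y-\beta)^2}+\frac{y+\beta}{d^2+(y+\beta)^2},\qquad
\overline k(w)=\int_\R k_p(w-u)\mu_Y(u)\,du .
\]
The Fourier transform of $k_p$ in $d$ is $2\pi e^{-p|\nu|}\cosh(\beta\nu)$. Hence $\overline k(d\pm iY)=2p/(d^2+p^2)$. For $d\ne0$, the condition $p\ge2Y$ gives
\[
k_Y(d\pm iY)=\frac{2Y}{d^2+4Y^2}\ge\frac Yp\,\overline k(d\pm iY).
\]
The function $k_Y-\frac Yp\overline k$ is harmonic in $|\beta|<Y$ and tends to $0$ at infinity. Its lower limit is nonnegative at every boundary point, including $\pm iY$, where the singular term of $k_Y$ is nonnegative. By the minimum principle, it is nonnegative throughout the strip.

By \eqref{eq:S}, $\overline S=\frac12\sum_j\overline k(z_j-x_*)$, and the pair $z_*,\overline z_*$ contributes $2/p$ to this. Since $\dot z_*=H_t''(z_*)/H_t'(z_*)$, the Hadamard product gives
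\[
\dot y_*=-\frac1Y-\sum_{z_j\ne z_*,\overline z_*}k_Y(z_j-x_*)
\le-\frac1Y-\frac{2Y}p\Bigl(\overline S-\frac2p\Bigr).
\]
Multiply by $2Y$.
\end{proof}

\subsection{Characteristics}
The heat equation gives $\partial_tW=-W''-2WW'$. A \emph{characteristic} is a solution of $\dot z=2W(z,t)$ in the half-plane $y>1$. Along it,
\[
\dot y=-2S\le0,\qquad\dot W=-W'' .
\]

\begin{lemma}\label{lem:char}
Every point with $y>1$ at a time $t\ge0$ is the endpoint of a characteristic defined on $[0,t]$. Along a characteristic,
\begin{equation}\label{eq:char}
\dot S\ge-\frac98\,\frac S{(y-Y)^2},\qquad
|\dot W|\le\frac{2S}{(y-1)^2}=\frac d{dt}\,\frac1{y-1}.
\end{equation}
If $t\le\frac14$ and the endpoint has height at least $\frac32$, then $x$ varies by less than $3$ along the characteristic.
\end{lemma}

\begin{proof}
Write $z-z_j=d_j+ih_j$, so that $h_j\ge y-Y>0$, and let $\vartheta_j=h_j^2/|z-z_j|^2$. By \eqref{eq:S},
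\begin{equation}\label{eq:Sdot}
\dot S=2\sum_j\frac{h_j(h_j^2-3d_j^2)}{|z-z_j|^6}
=\sum_j\frac{h_j}{|z-z_j|^2}\cdot\frac{8\vartheta_j^2-6\vartheta_j}{h_j^2}.
\end{equation}
Since $8\vartheta^2-6\vartheta\ge-9/8$, the first inequality in \eqref{eq:char} follows. The second follows from $|z-z_j|^{-3}\le h_j^{-1}|z-z_j|^{-2}$.

Backwards in time $y$ increases. By \eqref{eq:char}, $W$ then varies by at most $1/(y(t)-1)$, so the solution continues down to time $0$. If $y(t)\ge\frac32$, Lemma~\ref{lem:zero} gives $|\re W|\le\frac\pi8+2+2$ along the curve. This proves the last assertion.
\end{proof}

\subsection{An analytic barrier}

\begin{lemma}\label{lem:barrier}
Let $x+i\beta$ be a zero of $H_t$, with $t\ge0$. Let $x_0+iy_0$ be the starting point of the characteristic that reaches $x+3i$ at time $t$. Then
\[
\beta^2\le\frac{27}4\,y_0(y_0-1)\,e^t\sum_{\substack{H_0(\rho)=0\\ \rho\notin\R}}\frac1{(x_0-\re\rho)^4}.
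\]
\end{lemma}

\begin{proof}
Suppose first that $H_0$ is replaced by $e^{\alpha z}P(z)$, where $\alpha$ is real and $P$ is a real polynomial with zeros in $|y|\le1$. The flow preserves this form. Except at finitely many times the zeros are simple, and
\[
\dot z_j=2\alpha+2\sum_{k\ne j}\frac1{z_j-z_k},\qquad
W=\alpha+\sum_jg_j,\qquad g_j=\frac1{z-z_j}.
\]
Along the characteristic put $Q=\sum_j|g_j|^2$ and
\begin{equation}\label{eq:F}
F=Q-\frac Sy=\frac1y\sum_jy_j|g_j|^2=\sum_j\frac{2y_j^2}{|z-z_j|^2|z-\overline z_j|^2}.
\end{equation}
The last equality comes from pairing conjugate zeros.

Differentiation gives $\dot g_j=-2g_j^3+2\sum_{k\ne j}g_jg_k/(z_j-z_k)$. We symmetrize in $j,k$ and use $g_j-g_k=g_jg_k(z_j-z_k)$ to obtain
\[
\begin{aligned}
\dot Q&=-4\sum_j|g_j|^2\re g_j^2+2\sum_{j\ne k}|g_jg_k|^2\re\frac{\overline z_j-\overline z_k}{z_j-z_k}\\
&\le2Q^2-\sum_j\bigl(4|g_j|^2\re g_j^2+2|g_j|^4\bigr)=2Q^2+2\sum_j\phi(d_j,h_j).
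\end{aligned}
\]
Here $z-z_j=d_j+ih_j$ and $\phi(d,h)=(h^2-3d^2)/(d^2+h^2)^3$. By \eqref{eq:Sdot},
\[
\frac d{dt}\frac Sy=\frac{2S^2}{y^2}+\frac2y\sum_jh_j\phi(d_j,h_j).
\]
Since $y-h_j=y_j$, subtraction gives
\[
\dot F\le2\Bigl(Q+\frac Sy\Bigr)F+\frac2y\sum_jy_j\,\phi(d_j,y-y_j).
\]
For $h\ge2$ we have
\[
-\partial_h\phi=\frac{4h(h^2-5d^2)}{(d^2+h^2)^4}\le-\frac12\,\partial_h\frac1{d^2+h^2}.
\]
Along our curve $y\ge3$. Integrating this inequality over $[y-y_j,y+y_j]$ for each conjugate pair, we see that $\frac2y\sum_jy_j\phi(d_j,y-y_j)\le F$. Moreover $Q\le S/(y-1)$ and $\dot y=-2S$. Therefore
\[
\dot F\le\Bigl(1-\frac{\dot y}{y-1}-\frac{\dot y}y\Bigr)F,
\qquad\text{and hence}\qquad 6F(t)\le y_0(y_0-1)e^tF(0).
\]
By \eqref{eq:F}, $F(0)\le2\sum_\rho(x_0-\re\rho)^{-4}$, where the sum runs over the nonreal initial zeros. A zero $x+i\beta$ at time $t$ gives $F(t)\ge4\beta^2/(9-\beta^2)^2\ge4\beta^2/81$. This proves the lemma in the special case.

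In general, apply the special case to the partial Hadamard products of $H_0$ over $|z_j|\le n$. They are $O(\exp(K|z|^{3/2}))$ for some $K$, uniformly in $n$. By \eqref{eq:gauss} and dominated convergence, their flows converge to $H_t$ locally uniformly in $(z,t)$. Their characteristics therefore converge too. Each has only zeros of $H_0$ at time $0$, and Hurwitz's theorem supplies zeros tending to $x+i\beta$ at time $t$. The inequality passes to the limit.
\end{proof}

\section{Verification of the zero-free regions}\label{sec:4}

\subsection{Selection of parameters}
We distinguish two cases.
\[
\begin{array}{lcccccc}
\toprule
 & C & r_0 & c & v & T_0 & q_*\\
\midrule
\text{Case A: } m>4\cdot10^5 & 3.009 & 2 & 2.5 & 2.18 & 0.30 & 0\\
\text{Case B: } m\le4\cdot10^5 & 4.3105 & 1.25 & 3.51 & 3.05 & 0.24 & 0.015\\
\bottomrule
\end{array}
\]
In Case B put $X=2\cdot10^8/m\ge500$. By \eqref{eq:platt}, the zeros of $H_0$ with $|x|\le X$ are real. In both cases define
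\[
p(t)=1+r_0-vt,\qquad\kappa(t)=\frac c{p(t)}-\frac2{p(t)^2}.
\]
Direct substitution shows that
\begin{equation}\label{eq:par}
\begin{gathered}
C-\frac1{r_0}\ge c+0.0005,\qquad v\le\frac78c,\qquad v^2<8\kappa(0),\\
p(T_0)>\max\Bigl\{\frac32,\frac4c\Bigr\},\qquad C-\frac12-\frac1{p(T_0)-1}>\frac v2 .
\end{gathered}
\end{equation}
Since $p>4/c$, the function $\kappa$ increases on $[0,T_0]$.

Let $x$ be arbitrary in Case A, and let $|x|\ge X-63$ in Case B. We claim that
\begin{align}
S(x+iy,0)&\ge C-\frac12-\frac1{y-1}&&\text{for all }y>1,\label{eq:in1}\\
S(x+iy,0)&\ge C-\frac1{y-1}&&\text{for $y\ge3$ in Case A, and $1<y\le3.6$ in Case B.}\label{eq:in2}
\end{align}
In Case A this follows from Lemma~\ref{lem:zero}(iii), because $\frac14\log m>3.2248$. In Case B we have $|x|\ge437$ and $m|x|\ge1.748\cdot10^8$. Lemma~\ref{lem:zero}(ii) then gives $S\ge4.112-\delta(y)$. Now apply Lemma~\ref{lem:zero}(i), which also shows that $\delta(y)<0.19$ for $y\ge3.6$.

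\subsection{The initial rectangle}

\begin{lemma}\label{lem:rect}
In Case B, let $0\le t\le T_0$. Every zero $x+i\beta$ of $H_t$ with $|x|\le X-53$ satisfies $\beta^2<q_*$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:barrier}. By Lemma~\ref{lem:char}, $|x_0|\le X-50$, so every nonreal zero $\rho$ of $H_0$ has $|x_0-\re\rho|\ge50$. Lemma~\ref{lem:zero}(ii) gives
\[
S(x_0+iy,0)\le4.146+\frac{y+3}{2000}+\delta(y).
\]
Along the characteristic, $S$ exceeds its initial value by at most $\frac12$, by \eqref{eq:char}. Also $\delta(y_0)\le\delta(3)<0.302$. Hence
\[
y_0\le3+0.48\Bigl(4.948+\frac{y_0+3}{2000}\Bigr),\qquad\text{so}\qquad y_0<5.4 .
\]
For $|d|\ge50$ we have $d^{-4}\le5101\cdot50^{-4}/(d^2+51^2)$. By \eqref{eq:S}, it follows that
\[
\sum_{\rho\notin\R}\frac1{(x_0-\re\rho)^4}\le\frac{5101}{50^4}\cdot\frac{S(x_0+50i,0)}{49}
\le\frac{5101}{50^4}\cdot\frac{4.2}{49}<7\cdot10^{-5}.
\]
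Thus $\beta^2\le\frac{27}4\cdot5.4\cdot4.4\cdot e^{0.24}\cdot7\cdot10^{-5}<0.015$.
\end{proof}

\subsection{The moving strip}
For $0<\eps<0.01$ put $b(t)=1+\eps-vt$, so that $p(t)+\eps=b(t)+r_0$.

\begin{lemma}\label{lem:transport}
Let $0\le t\le T_0$, and suppose that $Y\le b$ on $[0,t]$. Let $x$ be arbitrary in Case A, and let $|x|\ge X-60$ in Case B. Then
\[
S\bigl(x+i(p(t)+\eps),t\bigr)\ge C-\frac1{r_0}.
\]
\end{lemma}

\begin{proof}
Follow the characteristic that ends at this point, and let $x_0+iy_0$ be its starting point. In Case B, Lemma~\ref{lem:char} gives $|x_0|\ge X-63$. So \eqref{eq:in1} and \eqref{eq:in2} apply at $x_0$ in both cases.

By \eqref{eq:char}, $S+\frac1{y-1}$ is nondecreasing along the curve. Since $y\ge p(T_0)$, \eqref{eq:in1} and \eqref{eq:par} give $S>v/2$ throughout. Thus $r=y-b$ satisfies $\dot r=v-2S<0$, and so $r\ge r_0$ on $[0,t]$.

Put $f=S+\frac1r-C$. From \eqref{eq:char}, $Y\le b$ and $v\le\frac78(C-\frac1{r_0})$, we obtain
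\[
\dot f\ge\frac{\frac78S-v}{r^2}\ge\frac7{8r^2}\Bigl(S-C+\frac1{r_0}\Bigr)\ge\frac7{8r^2}\,f .
\]
Suppose that the lemma fails, that is, $f(t)<0$. Then $f<0$ on all of $[0,t]$. In particular $S<C$ along the curve, and therefore
\[
1+r_0\le y_0\le1+r_0+\eps+(2C-v)T_0 .
\]
In Case A this gives $y_0\ge3$, and in Case B it gives $y_0<3.6$. Now \eqref{eq:in2} yields $f(0)\ge\frac1{y_0-1-\eps}-\frac1{y_0-1}>0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:strip}
Suppose that $Y(0)\le D\le1$. Let $q$ solve $\dot q=-2-4\kappa q$ with $q(0)=D^2$. Then, for $0<T\le T_0$,
\[
\Lambda_L\le T+\tfrac12\max\{q(T),q_*\}.
\]
\end{prop}

\begin{proof}
Define $\kappa_\eps$ as $\kappa$ was defined, with $p+\eps$ in place of $p$. Let $q_\eps$ solve $\dot q_\eps=-2-4\kappa_\eps q_\eps$ with $q_\eps(0)=D^2+\eps$. For small $\eps$, and as long as $q_\eps>0$, \eqref{eq:par} gives
\[
\frac d{dt}\sqrt{q_\eps}=-\frac1{\sqrt{q_\eps}}-2\kappa_\eps\sqrt{q_\eps}\le-\sqrt{8\kappa_\eps}<-v .
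\]
Hence $\sqrt{q_\eps}\le b$.

We claim that every zero satisfies $y^2<q_\eps(t)$ as long as $t\le T_0$ and $q_\eps(t)>q_*$. For small $t$ this follows from \eqref{eq:dB}. If the claim fails, Lemma~\ref{lem:compact} shows that it fails at a first time $t>0$. By continuity of the zeros, $H_t$ then has a zero $z_*=x_*+iY(t)$ with $Y(t)^2=q_\eps(t)$.

Suppose that $z_*$ is multiple. Then at times $t'<t$ close to $t$ there is a zero whose height exceeds $Y(t)$ by at least a positive constant times $\sqrt{t-t'}$. This is the Hermite splitting of \cite[Proposition~3.1(ii)]{Poly}, whose proof uses only the heat equation. As $q_\eps$ is smooth, this contradicts the choice of $t$. So $z_*$ is simple.

We have $Y\le b$ on $[0,t]$, and $p(t)+\eps=b(t)+r_0\ge2Y(t)$. In Case B, Lemma~\ref{lem:rect} gives $|x_*|>X-53$. In both cases, therefore, Lemma~\ref{lem:transport} applies at $x_*+u$ for all $|u|\le7$. For $Y\le1$, the mass of $\mu_Y$ outside $[-7,7]$ is at most $\frac4\pi e^{-7\pi/2}<3\cdot10^{-5}$. Since $S\ge0$, the average of Lemma~\ref{lem:speed} at height $p(t)+\eps$ satisfies
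\[
\overline S\ge(1-3\cdot10^{-5})(c+0.0005)>c .
\]
That lemma gives $\frac d{dt}y_*^2<\dot q_\eps(t)$. So $y_*^2>q_\eps$ just before time $t$, which again contradicts the choice of $t$.

This proves the claim. Since $Y$ is nonincreasing, $Y(T)^2\le\max\{q_\eps(T),q_*\}$. Let $\eps\to0$ and apply \eqref{eq:dB}.
\end{proof}

\section{Numerical results}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{MT}]
The solution $q$ in Proposition~\ref{prop:strip} is
\[
q(T)=\frac1{E(T)}\Bigl(D^2-2\int_0^TE(t)\,dt\Bigr),
\]
where
\[
E(t)=\exp\Bigl(4\int_0^t\kappa\Bigr)
=\Bigl(\frac{p(0)}{p(t)}\Bigr)^{4c/v}\exp\Bigl(-\frac{8t}{p(0)p(t)}\Bigr).
\]
As $\kappa$ increases, $E$ is convex. The midpoint rule therefore gives a lower bound for its integral. The following values of $E$ are rounded down.
\[
\begin{array}{lccc|cc}
\toprule
\text{Case A},\ t & 0.05 & 0.15 & 0.25 & 0.20 & 0.30\\
E(t) & 1.131 & 1.461 & 1.911 & 1.669 & 2.196\\
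\bottomrule
\end{array}
\]
\[
\begin{array}{lcccccc|cc}
\toprule
\text{Case B},\ t & 0.02 & 0.06 & 0.10 & 0.14 & 0.18 & 0.22 & 0.16 & 0.24\\
E(t) & 1.098 & 1.332 & 1.628 & 2.005 & 2.487 & 3.110 & 2.231 & 3.488\\
\bottomrule
\end{array}
\]
We use cells of length $0.1$ in Case A and of length $0.04$ in Case B. Proposition~\ref{prop:strip} then gives the following bounds.
\[
\begin{array}{cccll}
\toprule
\text{Case} & D & T & q(T)\le & \Lambda_L\le\\
\midrule
\mathrm A & 1 & 0.30 & (1-0.2\cdot4.503)/2.196<0.0453 & 0.32265\\
\mathrm A & 3/4 & 0.20 & (0.5625-0.2\cdot2.592)/1.669<0.0265 & 0.21325\\
\mathrm B & 1 & 0.24 & (1-0.08\cdot11.660)/3.488<0.0193 & 0.24965\\
\mathrm B & 3/4 & 0.16 & (0.5625-0.08\cdot6.063)/2.231<0.0348 & 0.17740\\
\bottomrule
\end{array}
\]
Every bound for $q(T)$ in this table exceeds $q_*$. Case B gives the first row of the theorem, and the two cases together give the second.
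\end{proof}

\section{Large analytic conductor}\label{sec:6}

\subsection{Rescaling}
Throughout this section we consider a sequence of triples $(\chi,t,x)$ with $0<t\le1$ and $x\in\R$. Put
\[
\ell=\log\bigl(m(|x|/2+2)\bigr),\qquad\lambda=t\ell,\qquad N=\lambda\ell .
\]
We assume that $\ell\to\infty$ and $\lambda\to\lambda_\infty\in(0,\infty]$, so that $N\to\infty$. Let $s(\eta)=(1-ix+\lambda\eta)/2$ and
\[
f_0(\eta)=\frac{H_0(x+i\lambda\eta)}{\omega\Gamma_L(s(0))},\qquad
f_1(\eta)=\frac{H_t(x+i\lambda\eta)}{\omega\Gamma_L(s(0))}.
\]
Then $f_0(-\overline\eta)$ equals $\overline{f_0(\eta)}$ times a constant of modulus one. The identities \eqref{eq:gauss} become
\begin{align}
f_1(\eta)&=\sqrt{\frac N{4\pi}}\int_\R f_0(u)e^{-N(u-\eta)^2/4}\,du,\label{eq:fwd}\\
f_0(\eta)&=\sqrt{\frac N{4\pi}}\int_\R f_1(\beta+iu)e^{N(\eta-\beta-iu)^2/4}\,du\qquad(\beta\in\R).\label{eq:bwd}
\end{align}
The contour shifts involved are justified by \eqref{eq:crude} and \eqref{eq:crude1} below.

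For $\re s\ge\frac12$, Stirling's formula gives $\frac{\Gamma_L'}{\Gamma_L}(s)=\frac\ell2+O(\log(2+|s-s(0)|))$. Since $\lambda\le\ell$, integration gives, uniformly for $\re\eta\ge0$,
\begin{equation}\label{eq:stir}
\frac1N\log|f_0(\eta)|=\frac{\re\eta}4+\frac1N\log|L(s(\eta))|+o(1+|\eta|^2).
\end{equation}
The convexity bound states that
\[
L(\sigma+i\gamma)\ll_\eps\bigl(m(|\gamma|+2)\bigr)^{(1-\sigma)_+/2+\eps}\qquad(\sigma\ge\tfrac12).
\]
With \eqref{eq:stir} and the symmetry of $f_0$, it gives, uniformly in the whole plane,
\begin{equation}\label{eq:crude}
\frac1N\log|f_0(\eta)|\le\frac14\max\Bigl\{|\re\eta|,\frac1\lambda\Bigr\}+o(1+|\eta|^2).
\end{equation}
Averaging along horizontal lines by means of \eqref{eq:gauss}, we obtain
\begin{equation}\label{eq:crude1}
\frac1N\log|f_1(\eta)|\le O(1)+o(|\eta|^2)\qquad\text{for bounded }\re\eta .
\end{equation}
Also, by \eqref{eq:stir} and the Euler product,
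\begin{equation}\label{eq:right}
\frac1N\log|f_0(\eta)|\to\frac{\re\eta}4\qquad\text{locally uniformly in }\re\eta>1/\lambda_\infty .
\end{equation}

We shall use a standard consequence of Harnack's inequality and the identity theorem. Suppose that a sequence of functions is eventually harmonic and uniformly bounded above on each relatively compact open subset of a half-plane. If it converges on some disc to an affine function, then it converges to that function locally uniformly in the half-plane. We call this \emph{Harnack's principle}.

We also need the saddle-point method in the following form.

\begin{lemma}\label{lem:saddle}
Let $N\to\infty$, let $u_0,A\in\R$, and let $G_N$ be measurable functions on $\R$. Assume the following.
\begin{enumerate}
\item[(i)] The $G_N$ extend holomorphically to a fixed disc about $u_0$, on which $\frac1N\log|G_N(u)|\to A-\frac14\re(u-u_0)^2$ uniformly.
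\item[(ii)] For every $\varrho>0$ there is $c_\varrho>0$ such that $|G_N(u)|\le e^{N(A-c_\varrho(1+u^2))}$ for all large $N$ and all real $u$ with $|u-u_0|\ge\varrho$.
\end{enumerate}
Then, uniformly for $w$ in a complex neighbourhood of $0$,
\[
\frac1N\log\Bigl|\int_\R G_N(u)e^{Nwu}\,du\Bigr|\to A+\re(wu_0+w^2).
\]
\end{lemma}

\begin{proof}
Multiply $G_N$ by a suitable constant of modulus one. On a smaller disc, of radius $3\varrho$, we then have $G_N=e^{N\varphi_N}$, where $\varphi_N\to A-(u-u_0)^2/4$ uniformly together with its derivatives. For small $w$, the function $\varphi_N(u)+wu$ has a critical point $u_*=u_0+2w+o(1)$. Its second derivative is $-\frac12+o(1)$ throughout the disc.

Replace $[u_0-\varrho,u_0+\varrho]$ by its vertical translate through $u_*$, together with two vertical segments. By Laplace's method, the translate contributes
\[
(1+o(1))\sqrt{4\pi/N}\,e^{N(\varphi_N(u_*)+wu_*)}.
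\]
If $|w|$ is small enough in terms of $\varrho$, $c_\varrho$ and $u_0$, then the vertical segments and the rest of $\R$ contribute an exponentially smaller amount.
\end{proof}

\subsection{A criterion for real zeros}\label{sec:real}
For $0<\theta\le1$ and $u\ge0$ put
\[
\Psi_\theta(u)=\frac u4+\frac{(\theta/2-u)_+^2}{4\theta}.
\]
On $[0,\theta/2]$ this equals $\frac\theta{16}+\frac{u^2}{4\theta}$.

\begin{prop}\label{prop:real}
Let $0<\theta<1$. Suppose that each compact subset of $\re\eta>\theta/2$ is eventually free of zeros of $f_0$. Suppose also that $\frac1N\log|f_0(u)|\le\Psi_\theta(u)+o(1)$ locally uniformly for real $u\ge0$. Then, from some term of the sequence onwards, $H_t(x+iy)\ne0$ for every real $y\ne0$.
\end{prop}

\begin{proof}
By \eqref{eq:crude} and Harnack's principle, the convergence in \eqref{eq:right} extends to $\re\eta>\theta/2$.

Suppose that the conclusion fails. Along a subsequence, $f_1$ then has a real zero $\eta_*\in(0,1/\lambda]$, and $\eta_*\to\eta_0\ge0$. Put
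\[
J(\eta)=\int_0^\infty f_0(u)e^{-N(u-\eta)^2/4}\,du .
\]
By \eqref{eq:fwd} and the symmetry of $f_0$, we have $|J(\eta_*)|=|J(-\eta_*)|$.

Since $\theta<1$, the function $\Psi_\theta(u)-(u-\eta_0)^2/4$ increases on $[0,\theta/2]$. Its only maximum on $[0,\infty)$ is at $u_0=\eta_0+\frac12>\theta/2$, with value $A=\frac{\eta_0}4+\frac1{16}$. So Lemma~\ref{lem:saddle} applies to
\[
G_N(u)=\mathbf 1_{u\ge0}\,f_0(u)e^{-N(u-\eta_0)^2/4},
\]
with large $u$ controlled by \eqref{eq:crude}. Taking $\eta=\eta_0+2w$, we obtain
\begin{equation}\label{eq:J}
\frac1N\log|J(\eta)|\to\frac{\re\eta}4+\frac1{16}
\end{equation}
uniformly in a complex neighbourhood of $\eta_0$.

If $\eta_0>0$, this contradicts
\[
|J(-\eta_*)|\le\int_0^\infty|f_0(u)|e^{-Nu^2/4}\,du\le e^{N(1/16+o(1))}.
\]
If $\eta_0=0$, the harmonic functions in \eqref{eq:J} converge together with their derivatives. So $|J|$ is eventually strictly increasing on a fixed real interval about $0$. Then $|J(\eta_*)|>|J(-\eta_*)|$, which is again a contradiction.
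\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Otherwise there are nonreal zeros $x+iy$ of $H_t$ with $t_1\le t\le1$ and $|x|\to\infty$. For this sequence $\lambda_\infty=\infty$. By \eqref{eq:crude} and \eqref{eq:right}, Proposition~\ref{prop:real} applies with $\theta=\frac12$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{AT}}
\emph{Sufficiency.} Assume (a) and (b). Fix $\tau'>\tau$, and put $t=\tau'/\log m$ and $\theta=\tau/\tau'$. Suppose that $H_t$ has a nonreal zero $x+iy$ for infinitely many of the characters. Pass to a subsequence on which $\lambda$ converges in $[\tau',\infty]$.

For $\gamma=-x/2+O(\lambda)$ we have $\lambda_\tau=(\theta+o(1))\lambda$. Hence (a) gives the first hypothesis of Proposition~\ref{prop:real}. Condition (b) at $\gamma=-x/2$, together with \eqref{eq:stir}, gives the second. The proposition contradicts the choice of $x$. So $\Lambda_L\le\tau'/\log m$ for all but finitely many characters, and we let $\tau'\to\tau$.

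\smallskip
\emph{Necessity.} Assume $\limsup\Lambda_L\log m\le\tau$, and put $t=\max\{\Lambda_L,\tau/\log m\}$. Then $H_t$ has only real zeros and $t\log m\to\tau$. Suppose that, for some $\eps>0$, (a) or (b) fails at a point $\sigma+i\gamma$ for infinitely many characters.

If $\lambda_\tau\ge4$, then $\sigma_\tau>1$ and $(\sigma_\tau-\sigma)_+^2/\lambda_\tau\ge(1-\sigma)_+/2$ for $\sigma\ge\frac12$. In that range both conditions hold for large $m$, by the convexity bound. They also hold for $\sigma\ge2$. So we may take $x=-2\gamma$, write $\sigma+i\gamma=s(\eta_*)$, and assume that $\lambda_\infty$ is finite and that $\eta_*\to\eta_0\in[0,\infty)$. Note that $\lambda/\lambda_\tau\to1$.

Fix $\eta_1>1/\lambda_\infty$. The function $\frac14\max\{|u|,1/\lambda_\infty\}-\frac14(u-\eta_1)^2$ has its only maximum on $\R$ at $u=\eta_1+\frac12$. By \eqref{eq:crude} and \eqref{eq:right}, Lemma~\ref{lem:saddle} applies to \eqref{eq:fwd}. It gives
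\begin{equation}\label{eq:f1}
\frac1N\log|f_1(\eta)|\to\frac{\re\eta}4+\frac1{16}
\end{equation}
near $\eta_1$. Now $f_1$ has no zeros in $\re\eta>0$. By \eqref{eq:crude1} and Harnack's principle, \eqref{eq:f1} holds locally uniformly in that whole half-plane. By \eqref{eq:S}, $|f_1|$ increases with $\re\eta\ge0$. So the upper bound in \eqref{eq:f1} also holds locally uniformly on the closed half-plane.

Apply \eqref{eq:bwd} with $\eta=\eta_*$ and $\beta=(\eta_*-\frac12)_+$. Estimating the integral by absolute values, with \eqref{eq:crude1} for large $|u|$, we find that
\[
\frac1N\log|f_0(\eta_*)|\le\frac\beta4+\frac1{16}+\frac{(\eta_*-\beta)^2}4+o(1)=\Psi_1(\eta_*)+o(1).
\]
By \eqref{eq:stir}, this says that
\[
\log|L(\sigma+i\gamma)|\le\bigl((\sigma_\tau-\sigma)_+^2/\lambda_\tau+o(1)\bigr)\ell .
\]
So (b) does not fail, and it must be (a) that fails. Then $f_0(\eta_*)=0$ and $\eta_0>\frac12$.

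In this case $\beta\to\eta_0-\frac12>0$. By \eqref{eq:f1} and \eqref{eq:crude1}, the integrand of \eqref{eq:bwd} satisfies the hypotheses of Lemma~\ref{lem:saddle} with $u_0=0$ and $A=\eta_0/4$. Hence $f_0(\eta_*)\ne0$ for large $m$. This contradiction completes the proof.
\qed

\subsection{Proof of Corollary~\ref{cor:weyl}}
Let $\tau=6D^2/(3D-1)$. Then $\lambda_\tau\ge\tau>2D$, so condition (a) of Theorem~\ref{AT} holds.

Petrow and Young \cite[Theorem~1.1]{PY} proved that $L(\frac12+i\gamma)\ll_\eps(m(|\gamma|+2))^{1/6+\eps}$ for every primitive character. On $\sigma\ge\frac{1+D}2+\eps$ we have $\log|L|=o(\ell)$. This is Littlewood's classical consequence of a zero-free half-plane, and it also follows from Harnack's principle as above. With $y=2\sigma-1\ge0$, the Phragm\'en--Lindel\"of principle now gives
\[
\log|L(\sigma+i\gamma)|\le\Bigl(\frac16\Bigl(1-\frac yD\Bigr)_++o(1)\Bigr)\ell .
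\]
Completing the square in $y$, we obtain
\[
\frac{(\sigma_\tau-\sigma)^2}{\lambda_\tau}-\frac16\Bigl(1-\frac yD\Bigr)
=\frac{(\lambda_\tau/2-y)^2}{4\lambda_\tau}-\frac16\Bigl(1-\frac yD\Bigr)
\ge\lambda_\tau\,\frac{3D-1}{36D^2}-\frac16\ge0 .
\]
Since $y\le D$ implies $\sigma<\sigma_\tau$, condition (b) holds as well. Theorem~\ref{AT} gives the upper bound. The converse statement is (b) at $\sigma=\frac12$ and $\gamma=0$.
\qed

\end{document}
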